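\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Hopf-Galois structures which tame a wild extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a skew brace of order $p^n$ underlies an integral Hopf-Galois structure on a totally ramified Galois extension of local fields exactly when it is centrally nilpotent. When the ramification breaks are well separated, we also decide in which Hopf-Galois structures a given ideal is free over its associated order, in terms of its classical Galois module structure.
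\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a finite Galois extension $L/K$, and denote its Galois group by $G$. The theorem of C. Greither and B. Pareigis \cite{GP} matches the Hopf-Galois structures on $L/K$ with the regular subgroups $N$ of $\Perm(G)$ that are normalized by the left translations of $G$. Such an $N$ is the group of right translations of a unique group law $+$ on the set $G$ with identity $1$. This law need not be commutative, and the normalizing condition reads
\[ g(x+y)=gx-g+gy\quad\mbox{for all }g,x,y\in G.\]
In other words, $(G,+,\cdot)$ is a \emph{skew brace} \cite{GV}. The maps $\gamma_g(x)=-g+gx$ give an action of $G$ by automorphisms of $(G,+)$. Regarded as a ring of operators on $L$, the corresponding Hopf algebra $H=L[N]^G$ is
\begin{equation}\label{H}
H=\Big\{\sum_{y\in G}c_y\,y\ :\ c_y\in L\mbox{ and }c_{\gamma_g(y)}=g(c_y)\mbox{ for all }g,y\in G\Big\};
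\end{equation}
see \cite{ST}. We write $B_H$ for the skew brace of $H$. The law $x+y=xy$ gives the \emph{classical} structure $H=K[G]$.

These structures have been counted for many groups, such as the simple groups by N. P. Byott \cite{By simple}, and the symmetric groups by S. Carnahan and L. N. Childs \cite{CC} and by C. Tsang \cite{Ts}. A main reason for counting them comes from Galois module theory. Over a local or global field, each non-zero fractional ideal $I$ of $L$ has an \emph{associated order}
\[ \fA_H(I)=\{\xi\in H:\xi I\subset I\},\]
and one asks whether $I$ is free, or locally free, over it. Childs \cite{Ch87} showed that Hopf orders can play the role for wild extensions that the group ring plays for tame ones. Byott \cite{By97} then found extensions whose valuation ring is free in a non-classical structure but not in the classical one. It is therefore natural to ask which of the many Hopf-Galois structures can serve this purpose.

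As far as Hopf orders go, the structures counted in \cite{Ts} for at least five letters cannot. Indeed, we shall see in Section~\ref{sec global} that a Hopf order can only tame wild inertia lying in a normal $p$-subgroup of $G$. So the basic case is that of a $p$-group. Until Section~\ref{sec global}, let $K$ be a local field, of any characteristic, with finite residue field $k$ of characteristic $p$. Let $L/K$ be totally ramified of degree $q=p^n>1$, and put
\begin{align*}
O_K,\,O_L&=\mbox{the valuation rings of $K$ and $L$},\\
v_K,\,v&=\mbox{the normalized valuations of $K$ and $L$},\\
b_1<\dots<b_m&=\mbox{the lower ramification breaks of $L/K$},\\
\Gamma_i&=\mbox{the ramification group $G_{b_i}$, with $\Gamma_{m+1}=1$}.
\end{align*}
In characteristic $p$ we have $v(p)=\infty$. The chain $G=\Gamma_1\supset\dots\supset\Gamma_{m+1}=1$ is the \emph{ramification filtration}. As in \cite{By02}, we call $H$ \emph{integral} if $O_L/O_K$ is Hopf-Galois for some Hopf order in $H$. Geometrically, $\Spec\,O_L$ is then a torsor under a finite flat group scheme. In that case $O_L$ is free over the Hopf order \cite{KC}, which must therefore be $\fA_H(O_L)$.

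For $q=p$ there is only the classical structure; see \cite{GM} for the degree $p$ theory, including non-normal extensions. For $q=p^2$, the integral structures on extensions of $p$-adic fields were determined by Childs \cite{Ch96} and Byott \cite{By02}. For larger $q$, non-classical examples come from the Kummer theory of formal groups \cite{By97,Ch book}. Criteria for freeness were given by M. V. Bondarko \cite{Bo00,Bo02} for the classical structure, and by Byott, Childs and G. G. Elder \cite{BCE} in the presence of a scaffold. For every $p$-group, Elder and K. Keating \cite{EK} constructed extensions in characteristic $p$ whose classical associated order is a Hopf order. In characteristic zero, this has been done for certain abelian groups (see \cite{By mono}) and extraspecial groups \cite{KS}. We know of no earlier result on these questions that applies to an arbitrary skew brace.

Our answer is in terms of central series. A chain $G=\Gamma_1\supset\dots\supset\Gamma_{m+1}=1$ of normal subgroups of $G$ is \emph{central} in the skew brace $(G,+,\cdot)$ if
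\begin{equation}\label{central}
hx,\ \ x+h,\ \ h+x\ \in\ xh\Gamma_{i+1}\quad\mbox{for all $i$, all $x\in G$ and all $h\in\Gamma_i$}.
\end{equation}
This forces $x+\Gamma_i=x\Gamma_i=\Gamma_i+x$. So (\ref{central}) says that every $\Gamma_i$ is an ideal and that $\Gamma_i/\Gamma_{i+1}$ lies in the annihilator of the quotient skew brace $G/\Gamma_{i+1}$. A skew brace with such a chain is called \emph{centrally nilpotent} \cite{BJ}. We shall prove:

\begin{thm}\label{thm1}
For a skew brace $B$ of order $q=p^n>1$, the following are equivalent.
\begin{enumerate}[(a)]
\item $B$ is centrally nilpotent.
\item Some totally ramified Galois extension of $p$-adic fields has an integral Hopf-Galois structure $H$ with $B_H\simeq B$.
\item Some totally ramified Galois extension of local fields of characteristic $p$ has an integral Hopf-Galois structure $H$ with $B_H\simeq B$.
\end{enumerate}
\end{thm}

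\begin{remark}
Condition (a) is a real restriction. For example, the regular subgroups of affine groups constructed in \cite{He} contain no non-trivial translation, so they give skew braces of order $p^n$ with trivial annihilator. On the other hand, (a) holds when the two group laws agree. Thus every finite $p$-group is the Galois group of a totally ramified extension of $p$-adic fields whose classical associated order is a Hopf order.
\end{remark}

Next we fix the extension and consider all of its structures and ideals at once. Call $L/K$ \emph{well separated} if
\begin{equation}\label{sep}
b_1\geq q^2,\qquad b_{i+1}\geq 2q\,b_i\ \mbox{ for }1\leq i<m,\qquad v(p)\geq q^2b_m.
\end{equation}

\begin{thm}\label{thm2}
Let $L/K$ be well separated, let $H$ be any Hopf-Galois structure on it, and let $I$ be any non-zero fractional ideal of $L$. Then $I$ is free over $\fA_H(I)$ if and only if
\begin{enumerate}[(1)]
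\item the ramification filtration is central in $B_H$, and
\item $I$ is free over $\fA_{K[G]}(I)$.
\end{enumerate}
Likewise, $H$ is integral if and only if $(1)$ holds and $K[G]$ is integral.
\end{thm}

So on a well separated extension, a non-classical structure never gives freeness when the classical one fails to. When the classical one succeeds, the other successful structures are picked out by a purely algebraic condition. The latter situation occurs for every $p$-group and every chief series.

\begin{thm}\label{thm3}
Let $G$ be a group of order $q=p^n>1$ with a given chief series, and suppose that $v_K(p)\geq q^{2n+2}$. Then there is a totally ramified Galois extension $L/K$ with group $G$, having this series as its ramification filtration, such that the following are equivalent for every Hopf-Galois structure $H$ on $L/K$.
\begin{enumerate}[(a)]
\item The series is central in $B_H$.
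\item $H$ is integral.
\item $O_L$ is free over $\fA_H(O_L)$.
\item Some non-zero fractional ideal of $L$ is free over its associated order in $H$.
\end{enumerate}
\end{thm}

\begin{remark}
Let $G$ be elementary abelian and $0<a<n$. Every bilinear map $\beta:G/\Gamma_{a+1}\times G/\Gamma_{a+1}\to\Gamma_{a+1}$ defines a skew brace $x+y=xy\,\beta(x,y)$ in which the series is central. Hence one valuation ring can be Hopf-Galois in at least $p^{a^2(n-a)}$ ways.
\end{remark}

\begin{remark}
The hypothesis (\ref{sep}) cannot be omitted from Theorem~\ref{thm2}. Without it, freeness implies neither (2), by \cite{By97}, nor (1), by Remark~\ref{example} below. We do not obtain a criterion for freeness on an arbitrary extension. The necessity of (1) will however be proved under much weaker hypotheses, and for integral structures under none.
\end{remark}

\section{Hopf-Galois structures on a totally ramified $p$-extension}

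Fix uniformizers $t$ of $K$ and $\pi$ of $L$, and let $\fP=\pi O_L$. Unadorned tensor products are over $O_K$. For $g\neq1$ put $b(g)=v(g\pi-\pi)-1$, so that $b(g)=b_i$ on $\Gamma_i\setminus\Gamma_{i+1}$. Put also
\[ \delta_i=\sum_{g\notin\Gamma_i}b(g)\quad(1\leq i\leq m+1),\qquad \delta=\delta_{m+1},\qquad d=\delta+q-1.\]
The following facts are in \cite[Chapters III--V]{Se}. We have $O_L=O_K[\pi]$ and $b_1\geq1$. The different has valuation $d$, and so $v(\Tr_{L/K}(a))\geq v(a)+\delta$ for $a\in L$. Moreover
\begin{equation}\label{ram}
[G,\Gamma_i]\subset\Gamma_{i+1},\qquad v(ha-a)\geq v(a)+b_i\ \mbox{ for }h\in\Gamma_i,\ a\in L.
\end{equation}
We begin by recording a convenient form of integrality.

\begin{lem}\label{lem int}
Let $\fA=\fA_H(O_L)$. Then $H$ is integral if and only if the natural map $O_L\otimes\fA\to\End_{O_K}(O_L)$ is surjective.
\end{lem}

\begin{proof}
The map is injective because $H$ is a Hopf-Galois structure. It is surjective when $H$ is integral, by definition. Conversely, if it is surjective, then we only have to check that $\fA$ is a Hopf order. The hypothesis identifies $O_L\otimes\fA\otimes\fA$ with $\Hom_{O_K}(O_L\otimes O_L,O_L)$. For $\xi\in\fA$, the coproduct of $\xi$ corresponds to $a\otimes a'\mapsto\xi(aa')$. It thus lies in both $O_L\otimes\fA\otimes\fA$ and $H\otimes_KH$, and so in $\fA\otimes\fA$. The counit $\xi\mapsto\xi(1)$ sends $\fA$ into $O_K$. The antipode is the $(q-1)$-th convolution power of the identity, so it preserves $\fA$.
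\end{proof}

The theorems of the introduction follow from three propositions.

\begin{prop}\label{prop1}
The ramification filtration is central in $B_H$ in each of the following cases.
\begin{enumerate}[(a)]
\item $H$ is integral.
\item $b_1\geq q^2$ and $v(p)\geq q\delta$, and some non-zero fractional ideal $I$ is free over $\fA_H(I)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop2}
Suppose that the ramification filtration is central in $B_H$, and that
\begin{equation}\label{gap}
b_j\geq2\delta_j+2q-1\quad\mbox{for }2\leq j\leq m.
\end{equation}
Then for every non-zero fractional ideal $I$, the orders $\fA_H(I)$ and $\fA_{K[G]}(I)$ have the same image in $\End_k(I/tI)$.
\end{prop}

\begin{prop}\label{prop3}
Let $G$, its chief series and $K$ be as in Theorem~\ref{thm3}. Then there is a totally ramified Galois extension $L/K$ with group $G$, having this series as its ramification filtration, such that $b_i=q^{2i+1}-1$ for $1\leq i\leq n$ and $K[G]$ is integral.
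\end{prop}

Let us deduce the theorems. Since $\delta_j\leq(q-1)b_{j-1}$, condition (\ref{sep}) implies both (\ref{gap}) and the numerical conditions of Proposition~\ref{prop1}(b). The lattices $I$ and $\fA_H(I)$ have the same rank, so $I$ is free exactly when it is cyclic. By Nakayama's lemma, this depends only on the image of $\fA_H(I)$ in $\End_k(I/tI)$. By Lemma~\ref{lem int}, the same is true of integrality, with $I=O_L$. Hence Propositions~\ref{prop1} and~\ref{prop2} give Theorem~\ref{thm2}.

The extension in Proposition~\ref{prop3} is well separated. For it, Theorem~\ref{thm2} gives (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a) in Theorem~\ref{thm3}, and (b)$\Rightarrow$(c)$\Rightarrow$(d) always holds.

In Theorem~\ref{thm1}, each of (b) and (c) implies (a) by Proposition~\ref{prop1}(a). Conversely, any refinement of a chain satisfying (\ref{central}) by further subgroups still satisfies (\ref{central}). So if $B$ is centrally nilpotent, then some chief series of its multiplicative group is central in $B$. Now apply Theorem~\ref{thm3}, over a sufficiently ramified $p$-adic field for (b), and over $\mathbb{F}_p((t))$ for (c).

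The next three subsections prove the propositions in turn.

\subsection{Ruling out the structures in which the filtration is not central}
Call a permutation $\phi$ of $G$ \emph{unipotent} if
\[ \phi(xh)\in\phi(x)h\Gamma_{i+1}\quad\mbox{for all $i$, all $x\in G$ and all $h\in\Gamma_i$}.\]
The unipotent permutations form a group. By (\ref{ram}), it contains the left and the right translations of $(G,\cdot)$. Write $N'$ for the group of left translations of $(G,+)$. It has order $q$ and centralizes $N$.

\begin{lem}\label{lem uni}
The ramification filtration is central in $B_H$ if and only if all elements of $N$ and $N'$ are unipotent.
\end{lem}

\begin{proof}
Let $h\in\Gamma_i$. If the translations $x\mapsto a+x$ and $x\mapsto x+a$ are unipotent, then taking $x=1$ shows that $a+h$ and $h+a$ lie in $ah\Gamma_{i+1}$. Together with (\ref{ram}), this is (\ref{central}). Conversely, assume (\ref{central}). In the quotient skew brace by $\Gamma_{i+1}$, we then have
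\[ a+xh=a+x+h=(a+x)h,\qquad xh+a=x+a+h=(x+a)h,\]
so both translations are unipotent.
\end{proof}

We shall work in the tensor square of $L$, a device used systematically by Bondarko \cite{Bo00,Bo02}. Identify $L\otimes_KL$ with $\Map(G,L)$ by sending $a\otimes a'$ to $x\mapsto a\,x(a')$. The group $\Perm(G)$ acts on $\Map(G,L)$ by $(\phi F)(x)=F(\phi^{-1}x)$. By \cite{GP}, the resulting action of $L[N]=L\otimes_KH$ is the scalar extension of the action of $H$ on $L$. Put
\[ \cS=O_L\otimes O_L=\{x\mapsto P(x\pi):P\in O_L[X]\}.\]

\begin{lem}\label{lem bounded}
Let $\mathcal{P}$ be a $p$-subgroup of $\Perm(G)$ such that $\phi\cS\subset\pi^{-b_1}\cS$ for all $\phi\in\mathcal{P}$. Then every element of $\mathcal{P}$ is unipotent.
\end{lem}

\begin{proof}
Let $\phi\in\mathcal{P}$. Applying $\phi^{-1}$ to the function $x\mapsto x\pi$, we find a polynomial $P\in\pi^{-b_1}O_L[X]$ with $\phi(x)\pi=P(x\pi)$ for all $x$. All the $x\pi$ are congruent to $\pi$ modulo $\fP^{b_1+1}$, and hence
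\begin{equation}\label{ratio}
\frac{\phi(x)\pi-\phi(y)\pi}{x\pi-y\pi}\in P'(\pi)+\fP\quad\mbox{for all }x\neq y.
\end{equation}
The product of these ratios over all ordered pairs is $1$, so $P'(\pi)$ is a unit. Sending $\phi$ to the common residue of the ratios defines a homomorphism $\mathcal{P}\to k^\times$. It is trivial because $\mathcal{P}$ is a $p$-group. So the ratios lie in $1+\fP$.

Now let $1\neq h\in\Gamma_i$, and write $\phi(xh)=\phi(x)h'$. Taking $y=xh$ in (\ref{ratio}) gives
\[ \phi(x)(h'\pi-\pi)\equiv x(h\pi-\pi)\pmod{\fP^{b_i+2}}.\]
Both sides lie in $\fP^{b_i+1}$, and $G$ acts trivially on $\fP^{b_i+1}/\fP^{b_i+2}$. Thus $h'\pi\equiv h\pi$ modulo $\fP^{b_i+2}$, which means that $h'\in h\Gamma_{i+1}$.
\end{proof}

\begin{lem}\label{lem a}
If $H$ is integral, then $N$ and $N'$ preserve $\cS$.
\end{lem}

\begin{proof}
Put $\Lambda=O_L\otimes\fA_H(O_L)\subset L[N]$. Send $\xi\in L[N]$ to the functional $F\mapsto(\xi F)(1)$. This identifies $L[N]$ with the dual of $\Map(G,L)$. By Lemma~\ref{lem int}, it identifies $\Lambda$ with the dual lattice $\Hom_{O_L}(\cS,O_L)=\End_{O_K}(O_L)$.

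An element of $N$ corresponds to evaluation at a point of $G$, which belongs to the dual lattice. Hence $N\subset\Lambda$, and $N$ preserves $\cS$. For $\phi\in N'$, $F\in\cS$ and $\xi\in\Lambda$, we have
\[ (\xi\phi F)(1)=(\xi F)(\phi^{-1}(1))\in O_L.\]
By duality, $\phi F\in\cS$.
\end{proof}

The congruence for the determinant in the next proof is the one behind valuation criteria for normal basis generators; compare \cite{By11}. That freeness carries information about both $N$ and $N'$ was observed by P. J. Truman \cite{Tr}.

\begin{lem}\label{lem b}
Suppose that $v(p)\geq q\delta$ and that $I$ is free over $\fA_H(I)$. Then $\phi\cS\subset\pi^{-q^2}\cS$ for all $\phi$ in $N$ or $N'$.
\end{lem}

\begin{proof}
After multiplying $I$ by a power of $t$, we may take $I=\fP^c$ with $0\leq c<q$. Let $w$ be a generator of $I$, and put
\[ \Lambda=O_L\otimes\fA_H(I),\qquad \cI=O_L\otimes I,\qquad W=1\otimes w.\]
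Then $\cI=\Lambda W$ and $t\cS\subset\cI\subset\cS$. Let $e_x$ be the indicator function of $x\in G$. The polynomial $X^c\prod_{y\neq x}(X-y\pi)$ shows that
\begin{equation}\label{ex}
\pi^{c+d}e_x\in\cI\quad\mbox{for all }x\in G.
\end{equation}
The map $\alpha\mapsto\alpha e_1$ is a bijection from $L[N]$ to $\Map(G,L)$, and we have
\[ W=re_1,\quad\mbox{where }r=\sum_{\eta\in N}\eta(1)(w)\,\eta.\]
By (\ref{ex}), there is $\xi\in\Lambda$ with $\xi W=\pi^{c+d}e_1$, that is, with $\xi r=\pi^{c+d}$.

Write $\det$ for the determinant in the regular representation of $L[N]$. Since $N$ is a $p$-group, its regular representation over $\mathbb{F}_p$ is unitriangular in a suitable basis. As $\pi^{-c}r\in O_L[N]$, it follows that
\[ \det(\pi^{-c}r)\equiv\big(\pi^{-c}\,\Tr_{L/K}(w)\big)^q\pmod{pO_L}.\]
Both $p$ and the right-hand side have valuation at least $q\delta$. Therefore
\[ v(\det\xi)=qd-v(\det(\pi^{-c}r))\leq q(d-\delta)=q(q-1).\]
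Put $\kappa=q(q-1)$. Since $\xi$ lies in the order $\Lambda$, the Cayley-Hamilton theorem gives $\xi^{-1}\in\pi^{-\kappa}\Lambda$.

Let $\eta\in N$. By (\ref{ex}), there is $\xi'\in\Lambda$ with $\xi'r=\pi^{c+d}\eta$. Then $\eta=\xi'\xi^{-1}$, so $\eta\cI\subset\pi^{-\kappa}\cI$. Next let $\phi\in N'$. It commutes with $L[N]$, so
\[ \phi W=\xi^{-1}\pi^{c+d}e_{\phi(1)}\in\pi^{-\kappa}\cI,\qquad\phi\cI=\Lambda\phi W\subset\pi^{-\kappa}\cI.\]
The lemma follows because $t\cS\subset\cI\subset\cS$ and $\kappa+v(t)=q^2$.
\end{proof}

Proposition~\ref{prop1} is now immediate. In case (a) by Lemma~\ref{lem a}, and in case (b) by Lemma~\ref{lem b}, we may apply Lemma~\ref{lem bounded} to $N$ and to $N'$. Lemma~\ref{lem uni} then finishes the proof.

\begin{remark}\label{example}
Some bound on $b_1$ is needed in Proposition~\ref{prop1}(b). Let $K=\mathbb{F}_4((t))$ and $L=K(z)$, where $z^4+z=1/t$. The only break is $1$. The group $G$ is generated by $\zeta:z\mapsto z+1$ and $\sigma:z\mapsto z+\omega$, where $\omega^2+\omega=1$. Let $H$ be the structure in which $(G,+)$ is cyclic and $\sigma+\sigma=\zeta$. The filtration $G\supset1$ is not central in $B_H$. Here $\gamma_\zeta$ is trivial and $\gamma_\sigma$ interchanges $\sigma$ and $\sigma\zeta$. With $u=z^2+z$, formula (\ref{H}) shows that $H$ contains $1$, $\zeta$, $\Tr_{L/K}$ and
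\[ \xi=u\sigma+(u+1)\sigma\zeta+t^{-1}\Tr_{L/K}.\]
The operator $\xi$ sends $1,z,z^2,z^3$ to $1$, $z^2+\omega^2$, $z+\omega$, $z^3+\omega z^2+\omega^2z+1$. Thus all four operators preserve $\fP^{-3}$, and they carry $z^3$ to an $O_K$-basis of it. So $\fP^{-3}$ is free over its associated order in $H$.
\end{remark}

\subsection{Reducing to the classical structure}
Assume the hypotheses of Proposition~\ref{prop2}. We shall move $K[G]$ onto $H$ by a linear map which is close to the identity. Each $\xi\in\End_K(L)$ is uniquely of the form $\sum_yc_yy$ with $c_y\in L$. Define
\[ \deg\xi=\min_{a\in L^\times}\big(v(\xi a)-v(a)\big),\]
with $\deg0=\infty$. We have $\deg(\xi+\xi')\geq\min(\deg\xi,\deg\xi')$ and $\deg(\xi\xi')\geq\deg\xi+\deg\xi'$. By (\ref{ram}), we also have $\deg(h-1)\geq b_i$ for $h\in\Gamma_i$. Write $L_i$ for the fixed field of $\Gamma_i$.

\begin{lem}\label{lem dual}
Let $i\leq j$. Then $L_j/L_i$ has a basis $(a_l)$, with $a_0=1$, whose dual basis $(a_l^*)$ for the trace form satisfies $v(a_l)+v(a_l^*)\geq\delta_i-\delta_j$ for all $l$.
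\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $L_j$, and let $f$ be its minimal polynomial over $L_i$, of degree $D$. Take $a_l=\varpi^l$ for $0\leq l<D$. Then $a_l^*=\beta_l/f'(\varpi)$, where $f(X)/(X-\varpi)=\sum\beta_lX^l$. Here $v(\beta_l)\geq(D-1-l)v(\varpi)$, since all roots of $f$ have the same valuation. Passing to the quotient by the ramification group $\Gamma_j$ does not change $b(g)$ for $g\notin\Gamma_j$ \cite[Chapter IV, \S1]{Se}. Since $v(\varpi)=|\Gamma_j|$, this gives
\[ v(f'(\varpi))=(D-1)v(\varpi)+\sum_{g\in\Gamma_i\setminus\Gamma_j}b(g).\]
The last sum is $\delta_j-\delta_i$.
\end{proof}

For $\phi\in\Perm(G)$, put $\phi_*(\sum c_yy)=\sum c_y\phi(y)$. In general $\phi_*$ changes degrees greatly. The key point is that it hardly moves anything when $\phi$ is unipotent.

\begin{lem}\label{lem move}
Let $\phi$ be unipotent, with $\phi(x)\in x\Gamma_i$ for all $x\in G$. Then
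\[ \deg(\phi_*\xi-\xi)\geq\deg\xi+\min_{i\leq j\leq m}(b_j-\delta_j)\quad\mbox{for all }\xi\in\End_K(L).\]
In particular, $\phi_*$ preserves degrees for every unipotent $\phi$.
\end{lem}

\begin{proof}
The numbers $b_j-\delta_j$ are positive, by (\ref{gap}) and because $\delta_1=0$. So the second claim follows from the first. We prove the first by downward induction on $i$. For $i=m+1$, the map $\phi$ is the identity and there is nothing to prove.

Let $i\leq m$. For a coset $C=x\Gamma_i$, let $\xi_C$ be the part of $\xi=\sum c_yy$ supported on $C$. Apply Lemma~\ref{lem dual} to $L_i/K$. The sum $\sum_lx(a_l)\,y(a_l^*)$ is $1$ for $y\in C$ and $0$ otherwise. Viewing elements of $L$ as multiplication operators, we get
\begin{equation}\label{cut}
\xi_C=\sum_lx(a_l)\circ\xi\circ a_l^*,\quad\mbox{and so}\quad\deg\xi_C\geq\deg\xi-\delta_i.
\end{equation}

Since $\phi$ is unipotent and $[G,\Gamma_i]\subset\Gamma_{i+1}$, the coset $x^{-1}\phi(x)\Gamma_{i+1}$ depends only on $C=x\Gamma_i$. Pick a representative $h_C\in\Gamma_i$ of it, and define a permutation $\epsilon$ by $\epsilon(x)=xh_C$ for $x\in C$. Then $\epsilon$ is unipotent. Indeed, let $h\in\Gamma_j$. If $j<i$, then every $h_C$ lies in $\Gamma_{j+1}$. If $j\geq i$, then $x$ and $xh$ lie in the same coset $C$, and $h$ commutes with $h_C$ modulo $\Gamma_{j+1}$. In both cases $\epsilon(xh)\in\epsilon(x)h\Gamma_{j+1}$. Moreover
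\[ \epsilon_*\xi-\xi=\sum_C\xi_C\circ(h_C-1)\]
has degree at least $\deg\xi+b_i-\delta_i$, by (\ref{cut}).

Finally, $\psi=\epsilon^{-1}\phi$ is unipotent, and $\psi(x)\in x\Gamma_{i+1}$ for all $x$. We have
\[ \phi_*\xi-\xi=\big(\epsilon_*(\psi_*\xi)-\psi_*\xi\big)+(\psi_*\xi-\xi).\]
The induction hypothesis bounds the second term and gives $\deg\psi_*\xi=\deg\xi$. The estimate for $\epsilon$ then bounds the first term.
\end{proof}

Let $G$ act semilinearly on $\End_K(L)$ by
\[ g*\sum c_yy=\sum g(c_y)\,\gamma_g(y).\]
By (\ref{H}), the space of fixed points is $H$.

\begin{lem}\label{lem star}
This action preserves degrees. For $\xi\in K[G]$ and $g\in\Gamma_i$, we have
\[ \deg(g*\xi-\xi)\geq\deg\xi+\delta_{i+1}+2q-1.\]
\end{lem}

\begin{proof}
The map $\gamma_g$ is a left translation of $(G,\cdot)$ followed by an element of $N'$. So it is unipotent by Lemma~\ref{lem uni}. The same then holds for $\phi(y)=\gamma_g(g^{-1}yg)$. Now $g*\xi=\phi_*(g\circ\xi\circ g^{-1})$ for every $\xi$, and conjugation by $g$ preserves degrees. Thus the first claim follows from Lemma~\ref{lem move}.

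For $\xi\in K[G]$, we have $g*\xi=(\gamma_g)_*\xi$. If $g\in\Gamma_i$, then $gx$ and $g+x$ agree modulo $\Gamma_{i+1}$ by (\ref{central}), so $\gamma_g(x)\in x\Gamma_{i+1}$. Lemma~\ref{lem move} therefore applies with $i+1$ in place of $i$. For $j\geq i+1$, condition (\ref{gap}) gives $b_j-\delta_j\geq\delta_{i+1}+2q-1$, as required.
\end{proof}

\begin{lem}\label{lem Psi}
There is a $K$-linear bijection $\Psi:K[G]\to H$ such that
\[ \deg(\Psi\xi-\xi)\geq\deg\xi+2q-1\quad\mbox{for all }\xi\in K[G].\]
\end{lem}

\begin{proof}
We average over $G$ one ramification layer at a time. By Lemma~\ref{lem dual}, for each $i\leq m$ there is $\alpha_i\in L_{i+1}$ with trace $1$ in $L_i$ and with $v(\alpha_i)\geq\delta_i-\delta_{i+1}$. Given $\xi\in K[G]$, put $\xi_{m+1}=\xi$ and
\[ \xi_i=\sum_{g\in\Gamma_i/\Gamma_{i+1}}g*(\alpha_i\xi_{i+1})\quad\mbox{for }i=m,\dots,1.\]
Inductively, $\xi_i$ is well defined and is fixed by $\Gamma_i$. We claim that
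\begin{equation}\label{induct}
\deg(\xi_i-\xi)\geq\deg\xi+\delta_i+2q-1.
\end{equation}
This is trivial for $i=m+1$. Since $\sum_gg(\alpha_i)=1$, we have
\[ \xi_i-\xi=\sum_gg(\alpha_i)\big(g*(\xi_{i+1}-\xi)+(g*\xi-\xi)\big),\]
where $g$ runs over coset representatives. By induction and Lemma~\ref{lem star}, each bracket has degree at least $\deg\xi+\delta_{i+1}+2q-1$. The bound on $v(\alpha_i)$ now gives (\ref{induct}).

Put $\Psi\xi=\xi_1$. This lies in $H$ and satisfies the stated inequality. In particular $\Psi$ preserves degrees. So it is injective, and hence bijective by comparing dimensions.
\end{proof}

To finish the proof of Proposition~\ref{prop2}, note that an operator preserving $I$ has degree at least $1-q$, while an operator of degree at least $q$ sends $I$ into $tI$. Suppose that one of $\xi$ and $\Psi\xi$ preserves $I$. Their common degree is then at least $1-q$, so their difference sends $I$ into $tI$ by Lemma~\ref{lem Psi}. Hence both preserve $I$, and they induce the same endomorphism of $I/tI$. As $\Psi$ is bijective, the proposition follows.

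\subsection{Constructing extensions with a prescribed filtration}
Here no extension is given in advance, and $G=\Gamma_1\supset\dots\supset\Gamma_{n+1}=1$ denotes the chief series of Proposition~\ref{prop3}. Its factors are central of order $p$. We first build a model of $G$ whose coordinate ring has one generator, and then a regular torsor under it. For abelian groups, the link between such models and valuation rings is due to Byott \cite{By mono}.

Put $s_i=q^{2i}$, so that $v_K(p)\geq s_{n+1}$. Choose $g_i\in\Gamma_i\setminus\Gamma_{i+1}$. Every $x\in G$ is uniquely a product $g_1^{a_1(x)}\cdots g_n^{a_n(x)}$ with $0\leq a_i(x)<p$. Define
\[ \iota:G\to O_K;\qquad\iota(x)=\sum_{i=1}^na_i(x)\,t^{s_i}.\]
Then
\begin{equation}\label{dist}
v_K(\iota(x)-\iota(y))=s_i\quad\mbox{whenever }x^{-1}y\in\Gamma_i\setminus\Gamma_{i+1}.
\end{equation}
Let $R=O_K[\iota]\subset\Map(G,K)$. Since $\iota$ is injective, we have
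\[ R\simeq O_K[X]\Big/\prod_{x\in G}(X-\iota(x)),\qquad R/tR\simeq k[X]/(X^q).\]

\begin{lem}\label{lem R}
The ring $R$ is a Hopf order in $\Map(G,K)$.
\end{lem}

\begin{proof}
Let $2\leq i\leq n+1$, and let $C$ be a coset of $\Gamma_i$, with indicator function $1_C$. Consider the polynomials
\[ f_1=\prod_{x\in C}(X-\iota(x)),\qquad f_2=\prod_{x\notin C}(X-\iota(x)).\]
By (\ref{dist}), their resultant $\rho_C$ satisfies $v_K(\rho_C)\leq q^2s_{i-1}/4=s_i/4$. Write $\rho_C=P_1f_1+P_2f_2$ with $P_1,P_2\in O_K[X]$. Evaluating $P_2f_2$ at $\iota$ shows that $\rho_C1_C\in R$. Hence $t^{s_i}1_C\otimes1_{C'}\in R\otimes R$ for any two cosets $C,C'$ of $\Gamma_i$. In other words,
\begin{equation}\label{coarse}
t^{s_i}\,\Map(G/\Gamma_i\times G/\Gamma_i,\,O_K)\subset R\otimes R\quad\mbox{for }2\leq i\leq n+1.
\end{equation}

Modulo $\Gamma_{i+1}$, the element $g_i$ is central of order $p$. So the residue modulo $p$ of $a_i(xy)-a_i(x)-a_i(y)$ depends only on $x\Gamma_i$ and $y\Gamma_i$, and it is zero for $i=1$. Therefore
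\[ \iota(xy)=\iota(x)+\iota(y)+\sum_{i=2}^nt^{s_i}c_i(x\Gamma_i,y\Gamma_i)+p\,c(x,y)\]
for some $O_K$-valued functions $c_i$ and $c$. By (\ref{coarse}) and $v_K(p)\geq s_{n+1}$, the coproduct of $\iota$ lies in $R\otimes R$. The counit clearly sends $R$ into $O_K$. The antipode preserves $R$ because $x^{-1}=x^{q-1}$.
\end{proof}

Thus $\cG=\Spec\,R$ is a finite flat group scheme over $O_K$ whose generic fibre is the constant group $G$.

\begin{lem}\label{lem torsor}
There is a $\cG$-torsor $\Spec\,S$ over $O_K$ such that $S$ is a discrete valuation ring with residue field $k$.
\end{lem}

\begin{proof}
We specialize the usual versal torsor. The regular representation embeds $\cG$ as a closed subgroup scheme of $U=\mathrm{GL}_q$ over $O_K$. The quotient $Y=U/\cG$ exists, and $U\to Y$ is a $\cG$-torsor \cite[\S3]{Ta}. The scheme $Y$ is smooth over $O_K$, because $U$ is smooth and $U\to Y$ is finite and faithfully flat. Both have relative dimension $l=q^2$.

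Consider the completed local rings
\[ A=O_K[[Y_1,\dots,Y_l]]\ \subset\ A'=O_K[[U_1,\dots,U_l]].\]
Here $A'$ is taken at the identity of the special fibre of $U$, and $A$ at its image in $Y$. The coordinates are chosen to vanish along the identity section and its image, so each $Y_j$ lies in the ideal $(U_1,\dots,U_l)$. The special fibre of $\cG$ has only one point. Hence $\Spec\,A'\to\Spec\,A$ is again a $\cG$-torsor, and
\[ A'/(t,Y_1,\dots,Y_l)\simeq R/tR\simeq k[X]/(X^q).\]

Let $\mathfrak{m}$ be the maximal ideal of $A'$. The last ring has a one-dimensional cotangent space. So in $\mathfrak{m}/\mathfrak{m}^2$, the $Y_j$ span a hyperplane of the span of $U_1,\dots,U_l$. After an $O_K$-linear change of the $Y_j$, we may assume that $Y_1,\dots,Y_{l-1}$ span this hyperplane and that $Y_l\in\mathfrak{m}^2$. Then $Y_1,\dots,Y_{l-1},Y_l-t$ are linearly independent in $\mathfrak{m}/\mathfrak{m}^2$. It follows that
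\[ S=A'/(Y_1,\dots,Y_{l-1},Y_l-t)\]
is a regular local ring of dimension one with residue field $k$. Its spectrum is the fibre of the torsor over the $O_K$-point $(0,\dots,0,t)$.
\end{proof}

We can now prove Proposition~\ref{prop3}. Let $L$ be the fraction field of $S$. Since $\Spec\,L$ is a $G$-torsor over $K$, the extension $L/K$ is Galois with group $G$. It is totally ramified, and $O_L=S$. By construction, $O_L/O_K$ is Hopf-Galois for the dual of $R$, which is a Hopf order in $K[G]$. So $K[G]$ is integral.

The torsor property says that $O_L\otimes O_L=O_L\otimes R$ inside $\Map(G,L)$. Thus each of the functions $x\mapsto x\pi$ and $\iota$ is a polynomial in the other, with coefficients in $O_L$. Together with (\ref{dist}), this gives
\[ v(g\pi-\pi)=v(\iota(g)-\iota(1))=qs_i=q^{2i+1}\quad\mbox{for }g\in\Gamma_i\setminus\Gamma_{i+1}.\]
So the ramification filtration and the breaks are as stated.

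\section{Hopf orders for a Galois extension of number fields}\label{sec global}

We end by justifying the claim in the introduction about groups which are not $p$-groups.

\begin{prop}\label{prop4}
Let $L/K$ be a Galois extension of number fields with group $G$. Suppose that $O_L$ is locally free over a Hopf order in some Hopf-Galois structure $H=L[N]^G$. Then every wild inertia group above a prime number $p$ lies in a normal $p$-subgroup of $G$. In particular, if $G$ is a symmetric group on at least five letters, then $L/K$ is tame.
\end{prop}

\begin{proof}
Fix a prime of $K$ above $p$, and let $\cO$ be the completed strict henselization of $O_K$ there. Over $\cO$, the Hopf order is dual to the coordinate ring of a finite flat group scheme $\cN$ with geometric generic fibre $N$. The identity component $\cN^0$ is normal and has $p$-power order \cite[\S3]{Ta}. So it gives a normal $p$-subgroup $N^0$ of $N$, and $\cN/\cN^0$ is the constant group $N/N^0$.

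Put $S=O_L\otimes_{O_K}\cO$. It is free of rank one over the Hopf order, which is isomorphic as a module to its dual $\cO[\cN]$ (see \cite[Chapter 1]{Ch book}). Hence the invariants of $\cN^0$ in $S$ form a free $\cO[N/N^0]$-module. These invariants are the integral closure of $\cO$ in a Galois algebra with group $N/N^0$. The trace on them is surjective, so one field factor of this algebra is tame. The factors are all isomorphic, so they are all tame.

The geometric points of this algebra are the $N^0$-orbits on $G$. So the wild inertia group, acting by left translation, fixes each of these orbits. It then also fixes each orbit of the largest normal $p$-subgroup $Q$ of $N$. Since $Q$ is characteristic in $N$, left translation by $G$ permutes the $Q$-orbits transitively, with stabilizers of order $|Q|$. The kernel of this action is the required normal $p$-subgroup of $G$.
\end{proof}

\end{document}
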